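\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\F{{\mathbb{F}}}
\def\p{{\mathfrak p}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ann{\operatorname{Ann}}
\def\Ass{\operatorname{Ass}}
\def\id{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\title[$D$-module generation without gradings]{A short proof of $D$-module generation over rings with finite F-representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi and Takahashi \cite{TT} proved that $1/x$ generates $R_x$ as a $D$-module when $R$ is a graded ring with finite graded F-representation type.
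We give a short elementary proof that makes no use of the grading.
It applies to every Noetherian ring with finite F-representation type, and it settles the stabilization question that they raised for such rings.
\end{abstract}

\maketitle

\section*{Introduction}
Finite F-representation type, a notion due to Smith and Van den Bergh \cite{SvdB}, requires all the Frobenius pushforwards of a ring $R$ of characteristic $p$ to be built from finitely many modules.
Differential operators on $R$ are endomorphisms of these pushforwards, so the condition has strong consequences for $D$-modules.
This paper concerns the $D$-module $R_x$, where $x \in R$.

\`Alvarez Montaner, Blickle and Lyubeznik \cite{ABL} showed that $1/x$ generates $R_x$ when $R$ is a polynomial ring, and for many other regular rings.
Blickle \cite{Bl1} gave another proof for F-finite regular rings, and \`Alvarez Montaner, Huneke and N\'u\~nez-Betancourt \cite{AHN} treated direct summands of F-finite regular domains.
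The theorem that we reprove is that of Takagi and Takahashi \cite[Corollary 2.10]{TT}.
Suppose that $R=\bigoplus_{n \ge 0}R_n$ is Noetherian, that $R_0=k$ is a field with perfect closure $K$, and that $R \otimes_k K$ has finite graded F-representation type.
Their theorem says that $R_x=D_{R/k} \cdot 1/x$ for every non-zerodivisor $x$.

Their proof, the only earlier one in this generality that we know, shows that a certain descending chain of modules stabilizes.
It uses the Krull--Schmidt theorem to bound the degree shifts in all the Frobenius pushforwards, deduces a uniform bound on the degrees of generators of the chain, and thereby reduces to a finite-dimensional vector space.
It then descends from $K$ to $k$ by base change for differential operators.
They asked whether the chain stabilizes without a grading \cite[Question 2.8]{TT}.

We show that it does (Theorem \ref{stabilize}), by an argument that needs none of these steps.
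An inclusion between members of the chain is witnessed by a single additive map $R \to R$, and the same map witnesses an inclusion one step further down.
This observation lets us apply a device of Gabber \cite[Lemma 13.1]{Ga}, which Blickle \cite[Proposition 2.13]{Bl2} extended to Cartier algebras.
We write the argument out in full and use neither of their results, nor any result of \cite{TT}.
We obtain $R_x=D_R \cdot 1/x$ for every element $x$ of every Noetherian ring with finite F-representation type (Corollary \ref{generator}), and the statement over an arbitrary ground field follows at once (Corollary \ref{field}).

The other finiteness property announced in \cite{TT}, on associated primes of local cohomology, already has very short proofs \cite{DQ, HN}.
We do not claim to improve on them, but we record one in the last section so that both properties are proved here.

\section{Finite F-representation type and differential operators}
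All rings below, other than rings of operators, are commutative, Noetherian and of prime characteristic $p$.
The letters $e$ and $f$ denote positive integers.
For an $R$-module $L$, we write ${}^e\!L$ for the abelian group $L$ on which $r \in R$ acts as multiplication by $r^{p^e}$.
Thus an $R$-linear map $\varphi: {}^f\!R \to {}^e\!R$ is an additive map $\varphi: R \to R$ such that
\begin{equation}\label{linear}
\varphi(r^{p^f}s)=r^{p^e}\varphi(s) \quad \text{for all } r,s \in R.
\end{equation}
Replacing $r$ by $r^p$ shows that \textit{the same $\varphi$ is also an $R$-linear map ${}^{f+1}\!R \to {}^{e+1}\!R$}.

\begin{defn}[\cite{SvdB, Yao}]
A ring $R$ has \textit{finite F-representation type} by finitely generated modules $M_1, \dots, M_s$ if each ${}^e\!R$ is isomorphic to a finite direct sum of copies of the $M_i$.
For \textit{finite graded F-representation type}, $R$ is graded, the $M_i$ and the isomorphisms are $\mathbb{Q}$-graded, and the copies may be shifted in degree.
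\end{defn}

Forgetting degrees, the graded condition implies the ungraded one.
We will need only the following consequence, obtained by taking $M=M_1 \oplus \dots \oplus M_s$.
\begin{itemize}
\item[$(*)$] There is a finitely generated $R$-module $M$ such that each ${}^e\!R$ is a direct summand of a finite direct sum of copies of $M$.
\end{itemize}
Under $(*)$, the ring $R$ is a finitely generated module over its subring $R^q$ of $q^{\rm th}$ powers, for every $q=p^e$.

Let $k \subseteq R$ be a field.
The ring $D_{R/k}$ of differential operators consists of those $\delta \in \End_k(R)$ for which, for some $n$, all the commutators $[\cdots[[\delta,r_1],r_2],\dots,r_n]$ with $r_i \in R$ vanish.
We put $D_R=D_{R/\F_p}$.
The next lemma is standard.

\begin{lem}[\textup{cf. \cite[1.4.9]{Ye}}]\label{operators}
Let $q=p^e$, and suppose that $R$ is a finitely generated algebra over $A=k[R^q]$.
Then $\End_A(R) \subseteq D_{R/k}$.
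\end{lem}

\begin{proof}
Write $R=A[t_1, \dots, t_m]$.
The kernel $\Delta$ of the multiplication map $R \otimes_A R \to R$ is generated by the $m$ elements $1 \otimes t_i-t_i \otimes 1$, whose $q^{\rm th}$ powers are zero.
Hence $\Delta$ is nilpotent.
Now $\End_A(R)$ is a module over $R \otimes_A R$, and $\delta \mapsto [\delta,r]$ is the action of $1 \otimes r-r \otimes 1 \in \Delta$.
\end{proof}

The action of $D_{R/k}$ on $R$ extends to $R_x$ in the usual way.
If $\delta \in D_{R/k}$ is $R^q$-linear, then it commutes with $x^q$, and so
\begin{equation}\label{action}
\delta(1/x)=\delta(x^{q-1})/x^q.
\end{equation}

\section{Generation of $R_x$ by $1/x$}
Let $R$ and $M$ satisfy $(*)$, and let $x$ be any element of $R$.
Following \cite{ABL} and \cite{TT}, we consider the $R$-submodules
$$N_e:=\{\alpha(x^{p^e-1}) \mid \alpha \in \Hom_R({}^e\!R,M)\} \subseteq M.$$
We first translate inclusions among them into maps, refining the idea behind \cite[Proposition 2.7]{TT}.

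\begin{lem}\label{witness}
For $y \in R$, one has $yN_e \subseteq N_f$ if and only if some $R$-linear map $\varphi: {}^f\!R \to {}^e\!R$ sends $x^{p^f-1}$ to $y^{p^e}x^{p^e-1}$.
\end{lem}

\begin{proof}
Put $u=y^{p^e}x^{p^e-1}$ and $v=x^{p^f-1}$, so that $yN_e=\{\alpha(u) \mid \alpha \in \Hom_R({}^e\!R,M)\}$.
If $\varphi(v)=u$, then $\alpha(u)=(\alpha\varphi)(v) \in N_f$ for every $\alpha$.

Conversely, $(*)$ gives finitely many $R$-linear maps $\alpha_i: {}^e\!R \to M$ and $\beta_i: M \to {}^e\!R$ with $\sum_i \beta_i\alpha_i=\id$.
If $yN_e \subseteq N_f$, then $\alpha_i(u)=\gamma_i(v)$ for some $\gamma_i \in \Hom_R({}^f\!R,M)$, and $\varphi=\sum_i \beta_i\gamma_i$ sends $v$ to $u$.
\end{proof}

\begin{thm}\label{stabilize}
The modules $N_e$ form a descending chain, and this chain stabilizes.
\end{thm}

\begin{proof}
The $R$-linear map ${}^e\!R \to {}^{e+1}\!R$, $s \mapsto x^{p-1}s^p$, sends $x^{p^e-1}$ to $x^{p^{e+1}-1}$.
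Hence $N_{e+1} \subseteq N_e$ by Lemma \ref{witness}.
Put $N=\bigcap_e N_e$.

\begin{cl}
If $y \in R$ and $yN_e \subseteq N_{e+1}$, then $yN_{e+1} \subseteq N$.
\end{cl}

\begin{proof}[Proof of Claim]
We show that $yN_{e+1} \subseteq N_f$ by induction on $f$, the case $f=1$ being clear.
If it holds for $f$, then $y^pN_e \subseteq y^{p-1}N_{e+1} \subseteq N_f$, because $p \ge 2$.
Lemma \ref{witness} gives an $R$-linear map $\varphi: {}^f\!R \to {}^e\!R$ with $\varphi(x^{p^f-1})=y^{p^{e+1}}x^{p^e-1}$.
By \eqref{linear} with $r=x^{p-1}$,
$$\varphi(x^{p^{f+1}-1})=x^{(p-1)p^e}\varphi(x^{p^f-1})=y^{p^{e+1}}x^{p^{e+1}-1}.$$
Since $\varphi$ is also an $R$-linear map ${}^{f+1}\!R \to {}^{e+1}\!R$, Lemma \ref{witness} yields $yN_{e+1} \subseteq N_{f+1}$.
\end{proof}

The ideals $\Ann_R(N_e/N)$ ascend, so they are all equal to one ideal $J$ for $e \ge e_0$, say.
Suppose that $J \ne R$, and let $\p$ be a minimal prime of $J$.
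Then $(N_{e_0}/N)_\p$ has finite length, so $(N_e)_\p=(N_{e+1})_\p$ for some $e \ge e_0$.
As $N_e$ is finitely generated, $yN_e \subseteq N_{e+1}$ for some $y \notin \p$.
The claim gives $y \in J \subseteq \p$, a contradiction.
Therefore $J=R$, that is, $N_e=N$ for all $e \ge e_0$.
\end{proof}

We can now write down the required differential operators.

\begin{cor}\label{generator}
Let $R$ be a Noetherian ring with finite F-representation type, or more generally one satisfying $(*)$.
Then $R_x=D_R \cdot 1/x$ for every $x \in R$.
\end{cor}

\begin{proof}
Let $n \ge 1$.
By Theorem \ref{stabilize}, we can choose $e$ with $N_e=N_{e+n}$.
Put $q=p^{e+n}$.
Lemma \ref{witness} gives an $R$-linear map $\varphi: {}^{e+n}\!R \to {}^e\!R$ with $\varphi(x^{q-1})=x^{p^e-1}$.
Setting $\delta(s)=\varphi(s)^{p^n}$, we get
\begin{equation}\label{delta}
\delta \in \End_{R^q}(R), \qquad \delta(x^{q-1})=x^{q-p^n}.
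\end{equation}
Then $\delta \in D_R$ by Lemma \ref{operators}, and $\delta(1/x)=1/x^{p^n}$ by \eqref{action}.
These fractions generate $R_x$ as an $R$-module.
\end{proof}

To obtain operators that are linear over an imperfect field, we compose with a retraction, as is commonly done for direct summands (cf. \cite[Lemma 3.1]{AHN}).

\begin{cor}\label{field}
Let $R$ be a finitely generated algebra over a field $k$ of characteristic $p$, and let $K$ be a perfect extension field of $k$.
If $S=R \otimes_k K$ has finite F-representation type, then $R_x=D_{R/k} \cdot 1/x$ for every $x \in R$.
\end{cor}

\begin{proof}
Given $n \ge 1$, take $q$ and $\delta \in \End_{S^q}(S)$ as in \eqref{delta} for the Noetherian ring $S$.
Since $K=K^q$, the ring $S^q$ contains $k[R^q]$.
A $k$-linear retraction $K \to k$ induces an $R$-linear retraction $\pi: S \to R$.
The map $\pi \circ \delta|_R: R \to R$ is then $k[R^q]$-linear and sends $x^{q-1}$ to $x^{q-p^n}$.
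By Lemma \ref{operators} and \eqref{action}, it belongs to $D_{R/k}$ and sends $1/x$ to $1/x^{p^n}$.
\end{proof}

A Noetherian graded ring $\bigoplus_{n \ge 0}R_n$ is finitely generated over $R_0$, so Corollary \ref{field} contains \cite[Corollary 2.10]{TT} in full.

\begin{rem}
(1) For $M=M_1 \oplus \dots \oplus M_s$, one has $N_e=\bigoplus_{i=1}^s I_e(x^{p^e-1},M_i)$ in the notation of \cite{TT}.
Hence Theorem \ref{stabilize} contains \cite[Theorem 2.9]{TT} and answers \cite[Question 2.8]{TT} affirmatively.

(2) The comparison of $y^p$ with $y^2$ that underlies the claim, and the finite length argument at a minimal prime, are taken from the proofs of Gabber and Blickle cited in the introduction.
The link with their setting is the identity
$$N_{e+1}=\sum_{\psi \in \Hom_R({}^1\!M,\,M)} \psi(x^{p-1}N_e).$$
Indeed, for $\alpha \in \Hom_R({}^e\!R,M)$, the composite $\psi\alpha$ lies in $\Hom_R({}^{e+1}\!R,M)$ and sends $x^{p^{e+1}-1}$ to $\psi(x^{p-1}\alpha(x^{p^e-1}))$.
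Every $\gamma \in \Hom_R({}^{e+1}\!R,M)$ is a sum $\sum_i(\gamma\beta_i)\alpha_i$ of such composites, with $\alpha_i$ and $\beta_i$ as in the proof of Lemma \ref{witness}.
Our contribution is to notice that their method applies to this chain, and to carry it out directly by means of Lemma \ref{witness}.
\end{rem}

Here are two cases of Corollary \ref{generator} outside the graded setting.

\begin{eg}
(i) If $R$ is F-finite and regular, then each ${}^e\!R$ is finitely generated and projective by Kunz's theorem \cite{Ku}.
Thus $(*)$ holds with $M=R$, and we recover the known regular case.

(ii) Let $k$ be an algebraically closed field of characteristic two.
The complete local ring $k[[X,Y,Z]]/(X^2+Y^3+Z^5+XYZ)$ has finite F-representation type and is not strongly F-regular \cite[Example 1.3 (viii)]{TT}.
Corollary \ref{generator} applies to each of its elements.
\end{eg}

\section{Finiteness of associated primes}
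Takagi and Takahashi also proved that $\Ass_R H^n_I(R)$ is finite when $R$ is Gorenstein and has finite F-representation type.
Hochster and N\'u\~nez-Betancourt \cite{HN}, and independently Dao and Quy \cite{DQ}, removed the Gorenstein hypothesis.
The argument below is not new: it is close to that of \cite{DQ}, and we believe it to be essentially that of \cite{HN}.
We do not treat the bounds in terms of Ext modules given in \cite[Section 3]{TT}.

\begin{prop}[\textup{cf. \cite{DQ, HN}}]
Let $R$ and $M$ satisfy $(*)$, let $I=(a_1, \dots, a_m)$ be an ideal of $R$, and let $n$ be an integer.
Then
$$\Ass_R H^n_I(R) \subseteq \Ass_R H^n(a_1, \dots, a_m; M),$$
where the module on the right is Koszul cohomology.
In particular, $\Ass_R H^n_I(R)$ is finite.
\end{prop}

\begin{proof}
A prime $\p$ is associated to a module $L$ exactly when $T(L):=H^0_\p(L)_\p$ is nonzero.
The additive functor $T$ commutes with direct limits.
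It also commutes with ${}^e(-)$, since replacing elements of $R$ by their $p^e$-th powers changes neither $\p$-power torsion nor localization.

Now $H^n_I(R)=\varinjlim_{q=p^e} H^n(a_1^q, \dots, a_m^q; R)$.
If $T(H^n_I(R)) \ne 0$, then for some $q=p^e$ the functor $T$ is therefore nonzero on
$${}^e\!H^n(a_1^q, \dots, a_m^q; R)=H^n(a_1, \dots, a_m; {}^e\!R).$$
By $(*)$, this is a direct summand of a finite direct sum of copies of $H^n(a_1, \dots, a_m; M)$.
Hence $\p$ is associated to the latter module, which is finitely generated.
\end{proof}

\begin{thebibliography}{SvdB}

\bibitem[ABL]{ABL}
J. \`Alvarez Montaner, M. Blickle and G. Lyubeznik,
\textit{Generators of $D$-modules in positive characteristic},
Math. Res. Lett. \textbf{12} (2005), 459--473.

\bibitem[AHN]{AHN}
J. \`Alvarez Montaner, C. Huneke and L. N\'u\~nez-Betancourt,
\textit{$D$-modules, Bernstein--Sato polynomials and $F$-invariants of direct summands},
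Adv. Math. \textbf{321} (2017), 298--325; arXiv:1611.04412.

\bibitem[Bl1]{Bl1}
M. Blickle,
\textit{Minimal $\gamma$-sheaves},
Algebra Number Theory \textbf{2} (2008), 347--368; arXiv:0706.4060.

\bibitem[Bl2]{Bl2}
M. Blickle,
\textit{Test ideals via algebras of $p^{-e}$-linear maps},
J. Algebraic Geom. \textbf{22} (2013), 49--83; arXiv:0912.2255.

\bibitem[DQ]{DQ}
H. Dao and P. H. Quy,
\textit{On the associated primes of local cohomology},
Nagoya Math. J. \textbf{237} (2020), 1--9; arXiv:1602.00421.

\bibitem[Ga]{Ga}
O. Gabber,
\textit{Notes on some $t$-structures},
Geometric aspects of Dwork theory, Walter de Gruyter, Berlin, 2004, 711--734.

\bibitem[HN]{HN}
M. Hochster and L. N\'u\~nez-Betancourt,
\textit{Support of local cohomology modules over hypersurfaces and rings with FFRT},
Math. Res. Lett. \textbf{24} (2017), 401--420.

\bibitem[Ku]{Ku}
E. Kunz,
\textit{Characterizations of regular local rings of characteristic $p$},
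Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[SvdB]{SvdB}
K. E. Smith and M. Van den Bergh,
\textit{Simplicity of rings of differential operators in prime characteristic},
Proc. London Math. Soc. (3) \textbf{75} (1997), 32--62.

\bibitem[TT]{TT}
S. Takagi and R. Takahashi,
\textit{$D$-modules over rings with finite F-representation type},
Math. Res. Lett. \textbf{15} (2008), 563--581; arXiv:0706.3842.

\bibitem[Yao]{Yao}
Y. Yao,
\textit{Modules with finite $F$-representation type},
J. London Math. Soc. (2) \textbf{72} (2005), 53--72.

\bibitem[Ye]{Ye}
A. Yekutieli,
\textit{An explicit construction of the Grothendieck residue complex},
Ast\'erisque \textbf{208} (1992).

\end{thebibliography}

\end{document}
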